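\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[Optimal constants on the orthogonal and unitary groups]{Optimal constants in concentration inequalities on the orthogonal and unitary groups}
\author{Claude}
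\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the exponent in the Gromov--Milman concentration inequality on $SO(n)$ and $SU(n)$ can asymptotically be doubled for all deviations that are small compared with the diameter, and that it cannot be increased further. For example, if $n\geq 10$ and $f:SO(n)\to\R$ is $1$-Lipschitz for the Hilbert--Schmidt norm, with median $M$, then $\mu(f\geq M+t)\leq\frac12\exp(-(n-3)t^2/4+t^4/4)$. This follows from an isoperimetric inequality valid for sets of every measure. For the operator norm no error term is needed: if $n\geq100$, then $\mu(f\geq M+t)\leq \frac12e^{-nt^2/2}$ for all $t>0$, which is the bound known for a single column. We also treat $U(n)$ and deviations from the mean. For products of copies of $SO(n)$, with $n$ large, we find the exact dimension-free constant for every Schatten $p$-norm with $p>2$.
\end{abstract}

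\maketitle

\section{Introduction and the main results}

L\'evy's isoperimetric inequality implies that Lipschitz functions on the sphere have subgaussian tails. Aubrun, Jenkinson and Szarek \cite{AJS} gave this statement a form with optimal constants: for $n\geq3$, a $1$-Lipschitz function on $S^{n-1}$ exceeds its median by $t$ with probability at most $\frac12e^{-nt^2/2}$. Many applications, in convexity, random matrices and quantum information, involve a random rotation instead of a random vector. There the isoperimetric problem is unsolved, and one relies on a curvature comparison.

We give $G=SO(n)$, $SU(n)$ or $U(n)$ the Haar probability measure $\mu$ and the Riemannian metric induced by $\ip XY=\operatorname{Re}\tr X^*Y$. The geodesic distance $\varrho$ dominates the Hilbert--Schmidt distance, so upper bounds proved for the former hold for the latter. Unless another distance is named, Lipschitz constants and the enlargements $A_t=\{U:\varrho(U,A)<t\}$ refer to $\varrho$. The table lists the dimension $d$, the Ricci curvature $\kappa$, the spectral gap $\lambda$ of the Laplacian, and two parameters used below.
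\[
\begin{array}{c|ccc|cc}
 & d&\kappa&\lambda&\ell&N\\ \hline
SO(n)& n(n-1)/2&(n-2)/4&(n-1)/2&(n-3)/2&(n-5)^2/5\\
SU(n)& n^2-1& n/2& n-1/n& n-2& 2n^2/5
\end{array}
\]
For $U(n)$, whose spectral gap is $n$, we also put $\lambda=n-1/n$. The standard estimate goes back to Gromov and Milman \cite{GM}; see \cite{ABMB,Ledoux,Meckes}.

\begin{fact}\label{GM}
Let $G=SO(n)$ or $SU(n)$, and let $f:G\to\R$ be $1$-Lipschitz with median $M$. Then, for $t>0$,
\[
\mu(f\geq M+t)\leq\tfrac12e^{-\kappa t^2/2}\qquad\text{and}\qquad \mu(f\geq \E f+t)\leq e^{-\kappa t^2/2}.
\]
\end{fact}

For $U(n)$, the second bound holds with $e^{-nt^2/12}$ on the right, by a result of E.~Meckes and M.~Meckes \cite{MM}.

The natural examples do not match these exponents. The function $\sqrt2\arcsin U_{11}$ is $1$-Lipschitz on $SO(n)$ and, for small $t$, has tails close to $e^{-nt^2/4}$, whereas Fact \ref{GM} gives about $e^{-nt^2/8}$. The reason is that curvature and spectral gap, which nearly agree on the sphere, differ by a factor of two on the groups. Our first result shows that the spectral gap is the right parameter.

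\begin{theorem}\label{median}
Let $G=SO(n)$ or $SU(n)$ with $n\geq10$. Let $\nu$ be the probability measure on $\R$ with density proportional to $\cosh^{-N}(s\sqrt{\ell/N})$. If $A\subset G$ is a Borel set, $a\in\R$ and $t>0$, then
\begin{equation}\label{iso}
\mu(A)\geq\nu((-\infty,a])\quad\Longrightarrow\quad\mu(A_t)\geq\nu((-\infty,a+t]).
\end{equation}
In particular, if $f:G\to\R$ is $1$-Lipschitz with median $M$, then
\begin{equation}\label{med}
\mu(f\geq M+t)\leq\frac12\cosh^{-N}\big(t\sqrt{\ell/N}\big)\leq\frac12\exp\Big(-\frac{\ell t^2}2+\frac{t^4}4\Big).
\end{equation}
\end{theorem}

Note that $\ell\sim\lambda\sim2\kappa$. The diameter of $G$ is of order $\sqrt n$, and the term $t^4$ is of lower order whenever $t=o(\sqrt n)$. For the operator norm this term can be absorbed, and the inequality of \cite{AJS} extends from one column to the whole matrix with no change in the constants.

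\begin{corollary}\label{op}
Let $n\geq100$, and let $f:SO(n)\to\R$ be $1$-Lipschitz for the operator norm, with median $M$. Then, for every $t>0$,
\[
\mu(f\geq M+t)\leq\tfrac12e^{-nt^2/2}\qquad\text{and}\qquad\mu(|f-M|\geq t)\leq e^{-nt^2/2}.
\]
\end{corollary}

For deviations from the mean we obtain the constant $\lambda$ itself, and we can allow any number of independent matrices. Products always carry the $\ell_2$-sum of the distances on the factors.

\begin{theorem}\label{mean}
Let $G=SO(n)$, $SU(n)$ or $U(n)$ with $n\geq100$, and let $m\geq1$. If $f:G^m\to\R$ is $1$-Lipschitz, then, for every $t>0$,
\[
\mu^{\otimes m}(f\geq\E f+t)\leq\exp\Big(-\frac{\lambda t^2}2+\frac{t^4}2\Big).
\]
\end{theorem}

There is a matching lower bound at every scale between that of the typical fluctuations and that of the diameter.

\begin{corollary}\label{alpha}
Let $G=SO(n)$, $SU(n)$ or $U(n)$, with the geodesic or the Hilbert--Schmidt distance, and let $\alpha_G(t)=\sup\{1-\mu(A_t):\mu(A)\geq\frac12\}$. If $n\to\infty$, $t\sqrt n\to\infty$ and $t/\sqrt n\to0$, then
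\[
\alpha_G(t)=\exp\big(-(1+o(1))\lambda t^2/2\big).
\]
\end{corollary}

Finally, the error term disappears if one measures only a fixed proportion of the singular values. Write $\|X\|_{(k)}=(s_1^2+\dots+s_k^2)^{1/2}$, where $s_1\geq s_2\geq\cdots$ are the singular values of $X$.

\begin{theorem}\label{exact}
Let $G=SO(n)$, $SU(n)$ or $U(n)$ with $n\geq100$, let $2\leq k\leq n/40$, and give $G$ the distance $\|U-V\|_{(k)}$. For every $m\geq1$, every $1$-Lipschitz $f:G^m\to\R$ and every $t>0$,
\begin{equation}\label{ex}
\mu^{\otimes m}(f\geq\E f+t)\leq e^{-\lambda t^2/2}.
\end{equation}
For $SO(n)$ the constant $\lambda=(n-1)/2$ is the best possible. For the unitary groups, $\lambda=n-1/n$ cannot be replaced by a number larger than $n$.
\end{theorem}

In Section \ref{products} we deduce the optimal dimension-free bound on $SO(n)$ for the Schatten $p$-norms, $2<p\leq\infty$. We have not been able to settle the case $k=n$. Thus the optimal exponent for the Hilbert--Schmidt norm remains undetermined when $t$ is comparable to the diameter.

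\begin{remark}
(i) Rothaus \cite{Rothaus} studied the Bakry--\'Emery criterion on compact Lie groups. His general bound for the log-Sobolev constant gives the spectral gap a weight of order $1/d$, so it is asymptotic to $\kappa$. Recent treatments such as \cite{GS,Meckes} use the curvature constants. (ii) The same factor of two appears for limiting eigenvalue distributions: Popescu \cite{Popescu} conjectured that the constant in the free transportation inequality on the circle can be doubled.
\end{remark}

Curvature comparisons discard the square of a Hessian, or of a second fundamental form. On our groups this term is, on average, about as large as the Ricci curvature. We see this through the integration by parts against the curvature tensor introduced by Matsushima \cite{Matsushima} for vanishing theorems. The main point is to carry it out on a hypersurface, or in the presence of a density. This creates a large error, most of which is cancelled by a second identity coming from a quartic invariant of the Lie algebra. The resulting estimates, Propositions \ref{cmc} and \ref{gamma}, are then fed into known schemes: the differential inequality for the isoperimetric profile of Bavard and Pansu \cite{BP} (see also \cite{Bayle}), the semigroup method of Bakry and \'Emery \cite{BE}, and the Hamilton--Jacobi method of Bobkov, Gentil and Ledoux \cite{BGL}. The measure $\nu$ is one of E.~Milman's model spaces of negative dimension \cite{Milman}.

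\section{Deviation from the median: proofs of Theorem \ref{median} and Corollary \ref{op}}

\subsection{Three divergence identities}
Let $G=SO(n)$ or $SU(n)$ with $n\geq10$. We identify tangent spaces with the Lie algebra $\g$ by left translation. We recall that $\operatorname{Ad}$-invariant tensors are parallel, that $R(X,Y)Z=-\frac14[[X,Y],Z]$, and that $\tr(\ad_X\ad_Y)=-4\kappa\ip XY$. Operators on $\g$ carry the Hilbert--Schmidt inner product, with norm $|\cdot|$.

Fix an orthonormal basis $(e_i)$ of $\g$. The numbers $c_{ijp}=\ip{[e_i,e_j]}{e_p}$ are totally skew, and $\sum_{i,j}c_{ijp}c_{ijq}=4\kappa\delta_{pq}$. Define two self-adjoint maps on the space of symmetric operators $K$ on $\g$ by
\[
\cT K=-\frac1{4\kappa}\sum_p\ad_{e_p}K\ad_{e_p},\qquad \cJ K=(\tr K)\Id .
\]
In coordinates, $(\cT K)_{ik}=\frac1{4\kappa}\sum_{j,l,p} c_{ijp}c_{klp}K_{jl}$. We have $\cT\Id=\Id$. The next lemma collects standard facts; they are checked in Appendix \ref{appA}.

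\begin{lemma}\label{spec}
On traceless symmetric operators, $\cT$ has three eigenvalues $\theta>\tau_+>\tau_-$, namely
\[
(\theta,\tau_+,\tau_-)=\Big(\frac{n-4}{2(n-2)},\frac2{n-2},\frac{-1}{n-2}\Big)\ \text{for }SO(n),\qquad
\Big(\frac12,\frac1n,\frac{-1}n\Big)\ \text{for }SU(n).
\]
If $\xi\in\g$ is a unit vector and $\Xi=\xi\otimes\xi$, then $W=\cT\Xi=-\ad_\xi^2/4\kappa$ satisfies
\[
\tr W=1,\qquad\ip W\Xi=0,\qquad 0\leq W\leq\varepsilon\Id,\quad\text{where }\varepsilon=-\tau_-.
\]
\end{lemma}

Throughout, $\delta=\theta-\frac16>0$, and $\Xi_\tau$ is the component of $\Xi$ in the $\tau$-eigenspace of $\cT$.

\begin{lemma}\label{div}
Let $f$ be smooth on an open subset of $G$, and put $\xi=\nabla f$, $\Xi=\xi\otimes\xi$, $K=\nabla^2f$. Let $\cS$ be any linear combination of $\cT^2-\frac16\cT$ and $2+\cJ$. Then
\begin{align}
\dv\big((\cT K)\xi\big)&=\ip{\cT K}K-\tfrac\kappa2|\xi|^2,\label{d1}\\
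\dv\big((\cJ K-K)\xi\big)&=\ip{\cJ K-K}K-\kappa|\xi|^2,\label{d2}\\
\dv\big((\cS\Xi)\xi\big)&=3\ip{\cS\Xi}K.\label{d3}
\end{align}
\end{lemma}

\begin{proof}
Since $c_{ijp}$ is skew in $i,j$, only commutators of derivatives occur in the divergence of $\cT K$:
\[
\sum_i\nabla_i(\cT K)_{ik}=\frac1{8\kappa}\sum_{i,j,l,p} c_{ijp}c_{klp}\ip{R(e_i,e_j)\xi}{e_l}
=-\frac18\sum_{l,p} c_{klp}\ip{[e_p,\xi]}{e_l}=-\frac\kappa2\xi_k.
\]
This gives \eqref{d1}. Identity \eqref{d2} follows from Bochner's formula $\dv K=\nabla\Delta f+\kappa\xi$.

For \eqref{d3}, put $X\odot Y=X\otimes Y+Y\otimes X$. It suffices to show that the parallel tensor $\ip{\cS(X_1\odot X_2)}{X_3\odot X_4}$ is symmetric in its four arguments. For $\cS=2+\cJ$ it is four times the sum, over the three pairings, of the products of inner products. For the other generator, let $x_i=\ad_{X_i}$ and
\[
t_1=\tr(x_1x_2x_3x_4),\qquad t_2=\tr(x_1x_2x_4x_3),\qquad t_3=\tr(x_1x_3x_2x_4).
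\]
Such traces are unchanged by cyclic shifts and by reversal, so $t_1+t_2+t_3$ is symmetric. From $4\kappa\cT(X_1\odot X_2)=-(x_1x_2+x_2x_1)$ we get
\begin{align*}
16\kappa^2\ip{\cT^2(X_1\odot X_2)}{X_3\odot X_4}&=2(t_1+t_2),\\
16\kappa^2\ip{\cT(X_1\odot X_2)}{X_3\odot X_4}&=-2\tr\big([x_1,x_3][x_2,x_4]+[x_1,x_4][x_2,x_3]\big)\\
&=4(t_1+t_2-2t_3).
\end{align*}
The first expression minus one sixth of the second is $\frac43(t_1+t_2+t_3)$.
\end{proof}

\subsection{The curvature of isoperimetric boundaries}
We divide both volume and area by the volume of $G$. Let $I(v)$ be the least perimeter of a set of measure $v$. We use the following known facts about closed Riemannian manifolds; see \cite{Bayle} and \cite[Lemma 3.1]{MR}.

\begin{fact}\label{reg}
The function $I$ is continuous and positive on $(0,1)$, and each value $I(v)$ is attained. The boundary of a minimizer is the union of a smooth hypersurface $\Sigma$, of area $I(v)$ and constant mean curvature, and a closed set of dimension at most $d-8$. There are smooth compactly supported functions $\chi_j:\Sigma\to[0,1]$ with $\chi_j\to1$ almost everywhere and $\int_\Sigma|\nabla\chi_j|^2\to0$.
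\end{fact}

Near each point of $\Sigma$, let $r$ be the signed distance to $\Sigma$, positive outside the minimizer. Put $\xi=\nabla r$ and $K=\nabla^2r$. On $\Sigma$, the operator $K$ is the second fundamental form and $H=\tr K$ is the mean curvature. We write $\E_\Sigma$ for the average over $\Sigma$.

\begin{proposition}\label{cmc}
If $\int_\Sigma|K|^2<\infty$, then $\E_\Sigma|K|^2+\kappa\geq\ell-H^2/N$.
\end{proposition}

\begin{proof}
Let $\Xi$ and $W$ be as in Lemma \ref{spec}. We have $\nabla_\xi\xi=0$, hence $\nabla_\xi W=0$, and the Riccati equation reads $\nabla_\xi K=-K^2-\kappa W$. The tangential part $V^\top$ of a vector field $V$ satisfies
\[
\dv_\Sigma V^\top=\dv V-H\ip V\xi-\partial_\xi\ip V\xi .
\]
We apply this to $V_1=(\cT K)\xi$ and $V_2=\big((\cT^2-\frac16\cT)\Xi\big)\xi$. Their normal components are $\ip WK$ and $|W|^2$, respectively. In both cases $|V|\in L^2(\Sigma)$ and, by Lemma \ref{div}, $\dv_\Sigma V^\top\in L^1(\Sigma)$. Therefore
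\[
\int_\Sigma\dv_\Sigma V^\top=-\lim_j\int_\Sigma\ip{\nabla\chi_j}V=0.
\]
By \eqref{d1} and \eqref{d3}, this means that
\begin{align}
\E_\Sigma\big[\ip{\cT K}K+\ip W{K^2}+\kappa|W|^2-H\ip WK\big]&=\kappa/2,\label{s1}\\
\E_\Sigma\big[3\ip{(\cT-\tfrac16)W}K-H|W|^2\big]&=0.\label{s2}
\end{align}
Put $\cB=\theta-\cT$, so that $\cT-\frac16=\delta-\cB$. Since $H$ is constant, \eqref{s2} gives
\[
\E_\Sigma\, H\ip WK=\E_\Sigma\Big[\frac H\delta\ip{\cB W}K+\frac{H^2}{3\delta}|W|^2\Big].
\]
Lemma \ref{spec} yields $\ip W{K^2}\leq\varepsilon|K|^2$ and $|W|^2\leq\varepsilon$. Substituting in \eqref{s1}, we obtain
\begin{equation}\label{s3}
(\theta+\varepsilon)\E_\Sigma|K|^2\geq\kappa\big(\tfrac12-\varepsilon\big)+\E_\Sigma Q,
\end{equation}
where
\[
Q=\ip{\cB K}K+\frac H\delta\ip{\cB W}K+\frac{H^2}{3\delta}|W|^2.
\]

The purpose of \eqref{s2} was to remove from $Q$ the component of $K$ in the kernel of $\cB$. We can now bound $Q$ from below pointwise, one eigenspace of $\cT$ at a time. The scalar parts of $K$ and $W$ are $\frac Hd\Id$ and $\frac1d\Id$. They contribute $-p_0H^2$, where
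\[
p_0=\frac1d\Big(1-\theta+\frac{2/3-\theta}\delta\Big).
\]
For $\tau\in\{\theta,\tau_+,\tau_-\}$, completing the square shows that the contribution is at least
\[
H^2\Big(\frac1{3\delta}-\frac{\theta-\tau}{4\delta^2}\Big)\tau^2|\Xi_\tau|^2=-p(\tau)H^2|\Xi_\tau|^2,
\qquad p(\tau)=\frac{(2/3-\theta-3\tau)\tau^2}{12\delta^2}.
\]
Here $p(\theta)<0$ and $\sum_\tau|\Xi_\tau|^2\leq1$.

For $SO(n)$ we have $\theta+\varepsilon=\frac12$, $\delta=\frac{n-5}{3(n-2)}$, and
\[
p_0=\frac1{(n-1)(n-2)}+\frac{n+4}{n(n-1)(n-5)}\leq\frac2{(n-5)^2},
\]
\[
p(\tau_+)=\frac{n-32}{2(n-2)(n-5)^2},\qquad p(\tau_-)=\frac{n+22}{8(n-2)(n-5)^2}.
\]
For $n\geq10$, the last two numbers are at most $\frac1{2(n-5)^2}$. So \eqref{s3} gives $\E_\Sigma|K|^2\geq\frac{n-4}4-\frac{5H^2}{(n-5)^2}$, as required.

For $SU(n)$ we have $\theta+\varepsilon=\frac{n+2}{2n}$, $p_0=\frac1{n^2-1}\leq\frac9{8n^2}$ and $p(\tau_\pm)=\frac{n\mp18}{8n^3}$. Hence $Q\geq-\frac{5(n+2)}{4n^3}H^2$, and \eqref{s3} gives $\E_\Sigma|K|^2+\kappa\geq\frac{n^2}{n+2}-\frac{5H^2}{2n^2}$. It remains to note that $\frac{n^2}{n+2}\geq n-2$.
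\end{proof}

\subsection{Proof of Theorem \ref{median}}
Let $h$ be the density of $\nu$, and define $I_0$ on $(0,1)$ by $I_0(\nu((-\infty,s]))=h(s)$. At corresponding points, $I_0'=(\log h)'$ and
\[
I_0I_0''=(\log h)''=-\ell+(I_0')^2/N<0.
\]
We claim that $I\geq I_0$. Otherwise, since $I_0$ tends to $0$ at both endpoints, $I_0-I$ has a positive maximum at some $v\in(0,1)$. Take a minimizer of measure $v$ and deform it with normal velocity $\chi_j$. By the first and second variation formulas, the perimeter of the deformed set is a smooth function $P_j$ of its measure, with
\[
P_j'(v)=H,\qquad P_j''(v)=\Big(\int_\Sigma\chi_j\Big)^{-2}\int_\Sigma\big(|\nabla\chi_j|^2-(|K|^2+\kappa)\chi_j^2\big).
\]
Since $P_j\geq I$ with equality at $v$, the function $I_0-P_j$ has a local maximum at $v$. Thus $H=I_0'(v)$ and $P_j''(v)\geq I_0''(v)$. Letting $j\to\infty$ and using Fatou's lemma, we find
\[
\E_\Sigma|K|^2+\kappa\leq-I_0''(v)I(v)<-I_0''(v)I_0(v)=\ell-H^2/N.
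\]
In particular $\int_\Sigma|K|^2<\infty$, so this contradicts Proposition \ref{cmc}. The claim follows.

The inequality $I\geq I_0$ integrates to \eqref{iso} in the usual way \cite[Section 2.1]{Ledoux}. Taking $A=\{f\leq M\}$ and $a=0$ gives $\mu(f\geq M+t)\leq\nu([t,\infty))$. The two bounds in \eqref{med} now follow from the inequalities $\cosh(x+y)\geq\cosh x\cosh y$ for $x,y\geq0$ and $\log\cosh x\geq x^2/2-x^4/12$, together with $\ell^2/12N\leq\frac14$. \qed

\subsection{The operator norm: proof of Corollary \ref{op}}
Let $U,V$ belong to any of the three groups, and let $e^{i\vartheta_j}$, with $|\vartheta_j|\leq\pi$, be the eigenvalues of $V^*U$. Then the singular values of $U-V$ and the geodesic distance satisfy
\begin{equation}\label{angles}
s_j=2\sin(|\vartheta_j|/2),\qquad\varrho(U,V)^2\geq\sum_j\vartheta_j^2 .
\end{equation}
In $SO(n)$, the nonzero $|\vartheta_j|$ come in equal pairs. We may assume $t\leq2$ and write $t=2\sin(\vartheta/2)$ with $0<\vartheta\leq\pi$. If $f(U)\geq M+t$ and $f(V)\leq M$, then $\|U-V\|_{\rm op}\geq t$, and so $\varrho(U,V)\geq\sqrt2\,\vartheta$. By \eqref{iso}, it is enough to check that
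\begin{equation}\label{calc}
\nu\big([\sqrt2\,\vartheta,\infty)\big)\leq\tfrac12e^{-n(1-\cos\vartheta)}\qquad(0\leq\vartheta\leq\pi,\ n\geq100).
\end{equation}
This is done in Appendix \ref{appB}. The two-sided bound follows by considering also $-f$. \qed

\section{Deviation from the mean: proofs of Theorem \ref{mean} and Corollary \ref{alpha}}

\subsection{A modified log-Sobolev inequality}
From now on $n\geq100$. The following is the counterpart of Proposition \ref{cmc} for smooth densities.

\begin{proposition}\label{gamma}
If $G=SO(n)$ or $SU(n)$ and $g:G\to\R$ is smooth, then
\[
\int\big(|\nabla^2g|^2+\kappa|\nabla g|^2\big)e^g\,d\mu\geq\int\Big(\lambda|\nabla g|^2-\frac3d|\nabla g|^4\Big)e^g\,d\mu .
\]
\end{proposition}

\begin{proof}
Put $\xi=\nabla g$, $\Xi=\xi\otimes\xi$ and $K=\nabla^2g$. Let $\E_g$ denote integration against $e^gd\mu$, so that $\E_g\dv V=-\E_g\ip V\xi$. Lemma \ref{div} gives
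\begin{gather}
\E_g\ip{\cT K}{K+\Xi}=\tfrac\kappa2\E_g|\xi|^2,\qquad
\E_g\ip{(\cJ-1)K}{K+\Xi}=\kappa\E_g|\xi|^2,\label{w1}\\
\E_g\ip{\cS\Xi}{K+\tfrac13\Xi}=0.\label{w2}
\end{gather}
Set
\[
x=\Big(\theta+\frac{1-\theta}d\Big)^{-1},\qquad \cA=1-x\cT+\frac{x(1-\theta)}d(\cJ-1).
\]
Then $\cA\Id=0$, and $\cA=x(\theta-\cT)\geq0$ on traceless operators. Choose $\cS=u(\cT^2-\frac16\cT)+v(2+\cJ)$ so that $\cS=1$ on the kernel of $\cA$, that is,
\[
\tfrac56u+(d+2)v=1,\qquad\theta\delta u+2v=1.
\]
The values of $x,u,v$ are listed in Appendix \ref{appC}. For both groups, $\kappa x(\theta+\frac12)=\lambda$. Hence \eqref{w1} gives $\E_g\ip{(1-\cA)K}{K+\Xi}=(\lambda-\kappa)\E_g|\xi|^2$. Together with \eqref{w2}, this yields
\[
\E_g\big[|K|^2+(\kappa-\lambda)|\xi|^2\big]
=\E_g\Big[\ip{\cA K}K+\ip{(\cA+\cS-1)\Xi}K+\tfrac13\ip{\cS\Xi}\Xi\Big].
\]

We show that the integrand on the right is at least $-\frac3d|\xi|^4$ for all $\xi$ and all symmetric $K$. By homogeneity we may take $|\xi|=1$. The first two terms receive no contribution from the kernel of $\cA$. On the $\tau_\pm$-eigenspace, $\cA$ and $\cA+\cS-1$ act as the scalars $a_\pm$ and $a_\pm r_\pm$, where
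\[
a_\pm=x(\theta-\tau_\pm),\qquad r_\pm=1-\frac ux(\tau_\pm+\delta).
\]
So the first two terms add up to at least $-\frac14\sum_\pm a_\pm r_\pm^2|\Xi_{\tau_\pm}|^2$.

Since $\ip{\cT\Xi}\Xi=0$, the third term equals $\frac u3|\cT\Xi|^2+v$, and $u>0$. The map $(\cT-\tau_+)(\cT-\tau_-)$ is nonnegative, and the scalar part of $\Xi$ has squared norm $1/d$. Therefore
\[
|\cT\Xi|^2\geq\omega:=\frac{(1-\tau_+)(1-\tau_-)}d-\tau_+\tau_-.
\]
It remains to verify the numerical inequality
\begin{equation}\label{num}
\frac14\sum_\pm a_\pm r_\pm^2|\Xi_{\tau_\pm}|^2-\Big(\frac{u\omega}3+v\Big)\leq\frac3d,
\end{equation}
which we do in Appendix \ref{appC}.
\end{proof}

Put $\beta=3\lambda^3/4\kappa d$, using for $U(n)$ the value for $SU(n)$. Explicitly, $\beta=\frac{3(n-1)^2}{4n(n-2)}$ for $SO(n)$ and $\beta=\frac{3(n^2-1)^2}{2n^4}$ for the unitary groups. In all cases
\begin{equation}\label{beta}
\beta\leq\frac32,\qquad\frac\lambda{24\beta}\geq\frac n{40}.
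\end{equation}

\begin{proposition}\label{lsi}
Let $\Psi(p)=\frac{p^2}{2\lambda}+\frac{\beta p^4}{\lambda^4}$. For $G=SO(n)$, $SU(n)$ or $U(n)$ and every Lipschitz function $g:G\to\R$,
\[
\Ent_\mu(e^g)\leq\int\Psi(|\nabla g|)e^g\,d\mu,
\]
where $\Ent_\mu(\rho)=\int\rho\log\rho\,d\mu-\int\rho\,d\mu\,\log\int\rho\,d\mu$.
\end{proposition}

\begin{proof}
By convolution we may assume that $g$ is smooth. First let $G=SO(n)$ or $SU(n)$. Put $\rho_t=e^{t\Delta}e^g$ and $F_q(t)=\int|\nabla\log\rho_t|^q\rho_t\,d\mu$. We use three standard facts \cite{BE,BGLbook}:
\[
\Ent_\mu(\rho_0)=\int_0^\infty F_2\,dt,\qquad
F_2'=-2\int\big(|\nabla^2\log\rho_t|^2+\kappa|\nabla\log\rho_t|^2\big)\rho_t\,d\mu,
\]
and $|\nabla\rho_t|\leq e^{-\kappa t}e^{t\Delta}|\nabla\rho_0|$. The last one and H\"older's inequality give $F_4(t)\leq e^{-4\kappa t}F_4(0)$. Proposition \ref{gamma} says that $2\lambda F_2\leq-F_2'+\frac6dF_4$. Integrating over $t$, we get
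\[
\Ent_\mu(e^g)\leq\frac{F_2(0)}{2\lambda}+\frac{3F_4(0)}{4\kappa\lambda d},
\]
which is the assertion.

As in \cite{MM}, write a Haar element of $U(n)$ as $e^{is/\sqrt n}V$, where $s$ is uniform in $[0,2\pi/\sqrt n]$ and $V$ is an independent Haar element of $SU(n)$. Put $g_s(V)=g(e^{is/\sqrt n}V)$ and $e^{\phi(s)}=\E_Ve^{g_s(V)}$. Then
\[
\Ent_\mu(e^g)=\Ent(e^\phi)+\E_s\Ent(e^{g_s}).
\]
Because $e^{2\pi i/n}\Id\in SU(n)$, the function $\phi$ has period $2\pi/\sqrt n$. The sharp log-Sobolev inequality on the circle \cite{Weissler} and the Cauchy--Schwarz inequality give
\[
\Ent(e^\phi)\leq\frac1{2n}\E_s\,\phi'^2e^\phi\leq\frac1{2n}\int(\partial_sg)^2e^g\,d\mu.
\]
We apply the case of $SU(n)$ to each $g_s$, and conclude using $\lambda\leq n$ and $|\nabla g|^2=(\partial_sg)^2+|\nabla g_s|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{mean}}
Entropy is subadditive on products, and $\sum_i\Psi(p_i)\leq\Psi\big((\sum_ip_i^2)^{1/2}\big)$. So Proposition \ref{lsi} holds on $G^m$ as well. We now run Herbst's argument. The function $\Lambda(s)=\log\E e^{s(f-\E f)}$ satisfies $(\Lambda(s)/s)'\leq\Psi(s)/s^2$ for $s>0$, and hence
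\[
\Lambda(s)\leq\frac{s^2}{2\lambda}+\frac{\beta s^4}{3\lambda^4}.
\]
Markov's inequality with $s=\lambda t$, and \eqref{beta}, finish the proof. \qed

\subsection{Optimality: proof of Corollary \ref{alpha}}
It suffices to prove the upper bound for $\varrho$ and the lower bound for the Hilbert--Schmidt distance. If $\mu(A)\geq\frac12$, then $f=\varrho(\cdot,A)$ has mean $O(n^{-1/2})=o(t)$ by the Poincar\'e inequality. So Theorem \ref{mean} gives the upper bound.

For the lower bound, let $F(U)=\operatorname{Re}\tr U$ and $\psi(U)=\frac12\|U-U^*\|_{HS}$. We have $\Delta F=-\lambda_*F$, with $\lambda_*=n$ for $U(n)$ and $\lambda_*=\lambda$ otherwise. Also $\E F^2$ equals $1$ for $SO(n)$ and $\frac12$ for the unitary groups. Both $|\nabla F|$ and $\psi$ are norms of fixed orthogonal projections of $U^*$, so they are $1$-Lipschitz and bounded by $\sqrt n$. Their second moments, $\lambda_*\E F^2$ and $\frac12(n-\operatorname{Re}\E\tr U^2)$, are both $n/2+O(1)$. By Fact \ref{GM} and its analogue for $U(n)$, for fixed $\eta>0$ and large $n$,
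\begin{equation}\label{typ}
\mu\big(\big||\nabla F|^2-n/2\big|>\eta n\big)\leq e^{-c_\eta n^2},\qquad\mu\big(\psi>\sqrt{n/2}+1\big)\leq\tfrac14,
\end{equation}
where $c_\eta>0$.

Let $\Lambda(s)=\log\E e^{sF}$ and $d\mu_s=e^{sF-\Lambda(s)}d\mu$. Integration by parts gives
\[
\lambda_*\Lambda'(s)=s\int|\nabla F|^2d\mu_s.
\]
So the relative entropy of $\mu_s$ is at most $s\Lambda'(s)=O(s^2)$. If $s=o(n)$, the first event in \eqref{typ} therefore has $\mu_s$-measure $o(1)$. It follows that $\Lambda(s)=(1+o(1))ns^2/4\lambda$ whenever $s=o(n)$. By the G\"artner--Ellis theorem,
\begin{equation}\label{mdp}
\log\mu(F>y)=-(1+o(1))\lambda y^2/n\qquad\text{if }y\to\infty,\ y=o(n).
\end{equation}

The set $A=\{F\leq2,\ \psi\leq\sqrt{n/2}+1\}$ has measure at least $\frac12$. Let $V\in A$, let $\|U-V\|_{HS}<t$, and put $Z=V^*U-\Id$. The Hermitian part of $Z$ is $-Z^*Z/2$, so
\[
F(U)-F(V)=\operatorname{Re}\tr(VZ)\leq\psi(V)t+t^2/2.
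\]
Thus $A_t\subset\{F\leq y\}$ with $y=(1+o(1))t\sqrt{n/2}$, and \eqref{mdp} gives the lower bound. \qed

\section{Products of groups: proof of Theorem \ref{exact}}\label{products}

We convert Proposition \ref{lsi} into a transport inequality, following \cite{BGL}. Its quartic term will then be paid for by the difference between an arc and its chord.

Let $L(r)=\sup_{p\geq0}(pr-\Psi(p))$. For a Lipschitz function $g$ on $G$, the Hopf--Lax formula
\[
g_t(U)=\min_V\big(g(V)+tL(\varrho(U,V)/t)\big)
\]
defines a Lipschitz function of $(t,U)$ with $g_{0+}=g$ and $\partial_tg_t=-\Psi(|\nabla g_t|)$ almost everywhere. Put $\Phi(t)=t^{-1}\log\int e^{tg_t}d\mu$. For almost every $t\in(0,1)$,
\[
t^2\Phi'(t)\int e^{tg_t}d\mu=\Ent_\mu(e^{tg_t})-t^2\int\Psi(|\nabla g_t|)e^{tg_t}d\mu\leq0,
\]
by Proposition \ref{lsi} and the inequality $\Psi(tp)\leq t^2\Psi(p)$. Hence $\log\int e^{g_1}d\mu\leq\int g\,d\mu$. By Kantorovich duality, for every probability density $\rho$ there is a coupling $(U,V)$ of $\rho\mu$ and $\mu$ such that
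\begin{equation}\label{tr}
\E L(\varrho(U,V))\leq\Ent_\mu(\rho).
\end{equation}

Let $D=\|U-V\|_{(k)}$. The function $y\mapsto\arcsin^2\sqrt y$ has nonnegative Taylor coefficients, so it is convex on $[0,1]$. By \eqref{angles} and Jensen's inequality,
\[
\varrho(U,V)\geq2\sqrt k\,\arcsin\frac D{2\sqrt k}\geq D+\frac{D^3}{24k}.
\]
Taking $p=\lambda D$ in the definition of $L$, and using \eqref{beta} and $k\leq n/40$, we obtain
\[
L(\varrho(U,V))\geq\frac{\lambda D^2}2+\Big(\frac\lambda{24k}-\beta\Big)D^4\geq\frac{\lambda D^2}2.
\]
So \eqref{tr} implies Talagrand's inequality for the distance $\|U-V\|_{(k)}$:
\begin{equation}\label{T2}
W_2^2(\rho\mu,\mu)\leq\frac2\lambda\Ent_\mu(\rho).
\end{equation}
This inequality passes to products with the same constant, and it gives $\E e^{s(f-\E f)}\leq e^{s^2/2\lambda}$ for $1$-Lipschitz $f$; see \cite[Chapter 6]{Ledoux}. This proves \eqref{ex}.

Conversely, suppose that \eqref{ex} holds for all $m$ with a constant $\lambda'$ in place of $\lambda$. By Gozlan's theorem \cite{Gozlan}, dimension-free Gaussian concentration implies \eqref{T2} with the same constant $\lambda'$. Linearizing \eqref{T2} as in \cite{OV} gives
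\[
\lambda'\operatorname{Var}F\leq\E\|dF\|_*^2
\]
for smooth $F$, where $\|\cdot\|_*$ is the norm dual to $\|\cdot\|_{(k)}$ on the tangent space. Take $F(U)=\operatorname{Re}U_{11}$. Then $dF(UX)=\ip YX$, where $Y$ is the skew-Hermitian part of $U^*E_{11}$ and $E_{11}$ is the first matrix unit. Since $Y$ has rank at most $2\leq k$, we have $\|dF\|_*\leq\|Y\|_{HS}$. Moreover $\|Y\|_{HS}^2=\frac12(1-\operatorname{Re}U_{11}^2)$. For $SO(n)$ we get $\lambda'/n\leq\frac12(1-\frac1n)$, and for the unitary groups $\lambda'/2n\leq\frac12$. These are the stated bounds on $\lambda'$. \qed

\medskip
The theorem applies to the Schatten norms $\|\cdot\|_p$ as follows.

\begin{corollary}
Let $2<p\leq\infty$ and $n\geq100$, and suppose that $r:=\lfloor n/80\rfloor\geq(n/2)^{2/p}$. Give $SO(n)$ the distance $\|U-V\|_p$. For every $m$, every $1$-Lipschitz $f:SO(n)^m\to\R$ and every $t>0$,
\[
\mu^{\otimes m}(f\geq\E f+t)\leq\exp\big(-(n-1)t^2/2^{1+2/p}\big),
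\]
and the constant in the exponent is the best possible.
\end{corollary}

\begin{proof}
If $y_1\geq\dots\geq y_{\lfloor n/2\rfloor}\geq0$, then $\|y\|_{p/2}\leq y_1+\dots+y_r$. Indeed, by convexity it suffices to check this for $y=(1,\dots,1,0,\dots,0)$, where it follows from the assumption on $r$. Since the nonzero singular values of $U-V$ come in equal pairs, we deduce that $\|U-V\|_p\leq2^{1/p-1/2}\|U-V\|_{(2r)}$, and Theorem \ref{exact} applies. For optimality we use the same function $F=U_{11}$. Now $Y$ is real, skew and of rank at most $2$, so its dual Schatten norm is $2^{1/2-1/p}\|Y\|_{HS}$.
\end{proof}

For $p=\infty$ the bound is $e^{-(n-1)t^2/2}$, which is also the optimal dimension-free bound for products of spheres $S^{n-1}$. The assumption of the corollary holds as soon as $p\geq2+C/\log n$ and $n$ is large, with $C$ an absolute constant. We conjecture that $p=2$ is also allowed, at least up to a factor $1-o(1)$ in the exponent. Our argument does not give this, since for $k=n$ the gain $\lambda/24k$ is smaller than $\beta$.

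\section{Appendix}

\subsection{Proof of Lemma \ref{spec}}\label{appA}
The Casimir operator $K\mapsto-\sum_p[\ad_{e_p},[\ad_{e_p},K]]$ equals $8\kappa(1-\cT)$. The traceless part of the symmetric square of $\g$ has three irreducible components.

For $SO(n)$, their highest weights are $(2)$, $(1,1,1,1)$ and $(2,2)$. The Casimir eigenvalue for the weight $w$ is $\frac12\sum_iw_i(w_i+n-2i)$, which gives $n$, $2(n-4)$ and $2(n-1)$.

For $SU(n)$, the weights are $(1,0,\dots,0,-1)$, $(1,1,0,\dots,0,-1,-1)$ and $(2,0,\dots,0,-2)$. The eigenvalue is $\sum_iw_i(w_i+n+1-2i)$, which gives $2n$, $4n-4$ and $4n+4$. The values of $\theta$ and $\tau_\pm$ follow.

The coordinate formula for $\cT$ gives $4\kappa W_{ik}=\ip{[e_i,\xi]}{[e_k,\xi]}$. Hence $W=-\ad_\xi^2/4\kappa\geq0$, $W\xi=0$ and $\tr W=1$. For $SO(n)$, let the nonzero eigenvalues of $\xi$ be $\pm ib_j$, so that $2\sum b_j^2=1$. The nonzero eigenvalues of $-\ad_\xi^2$ have the form $(b_j\pm b_l)^2$ with $j\neq l$, or $b_j^2$, and are at most $1=4\kappa\varepsilon$. For $SU(n)$, let the eigenvalues of $\xi$ be $ib_j$, so that $\sum b_j^2=1$. The eigenvalues of $-\ad_\xi^2$ are $(b_j-b_l)^2\leq2=4\kappa\varepsilon$. \qed

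\subsection{Proof of inequality \eqref{calc}}\label{appB}
Put $q=n-3$, $w(s)=N\log\cosh(s\sqrt{q/N})$ and $Z=\int_0^\infty e^{-w}$. We must show that
\[
\Theta(\vartheta):=Z^{-1}\int_\vartheta^\infty e^{-w}\leq e^{-n(1-\cos\vartheta)}.
\]
We have $w(s)\leq qs^2/2$ and $Z=\sqrt{N/q}\int_0^1(1-y^2)^{N/2-1}dy$. Hence
\[
\frac{1.25}{\sqrt n}\leq\sqrt{\frac\pi{2q}}\leq Z\leq\sqrt{\frac{\pi N}{2q(N-2)}}\leq\frac{1.28}{\sqrt n}\qquad(n\geq100).
\]

\emph{Case $1^\circ$: $\vartheta\leq1.5/\sqrt n$.} The function $\Theta$ is log-concave, with $\Theta(0)=1$ and $\Theta'(0)=-1/Z$. So $\Theta(\vartheta)\leq e^{-\vartheta/Z}\leq e^{-n\vartheta^2/2}$, which is enough.

\emph{Case $2^\circ$: $\vartheta\geq1.5/\sqrt n$.} Since $\tanh y\geq0.99y$ for $0\leq y\leq0.1$, we have $w'(\vartheta)\geq0.99\cdot1.5\,q/\sqrt n\geq1.44\sqrt n$. By convexity of $w$,
\[
\Theta(\vartheta)\leq\frac{e^{-w(\vartheta)}}{Zw'(\vartheta)}\leq\frac{e^{-w(\vartheta)}}{1.8}.
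\]
Next, $w(\vartheta)\geq q\vartheta^2/2-\vartheta^4/2$, because $q^2/12N\leq\frac12$. Also $1-\cos\vartheta\leq\vartheta^2/2-\vartheta^4/36$ on $[0,\pi]$, by the Taylor bound of order six. Therefore
\[
n(1-\cos\vartheta)-w(\vartheta)\leq\tfrac32\vartheta^2-2\vartheta^4\leq\tfrac9{32}<\log1.8,
\]
which completes the proof. \qed

\subsection{Proof of inequality \eqref{num}}\label{appC}
Substituting the eigenvalues from Lemma \ref{spec} gives the following values.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c}
&SO(n)&SU(n)\\ \hline
x&\dfrac{2(n-1)}{n-3}&\dfrac{2(n^2-1)}{n^2}\\
u&\dfrac{6(n-1)(n-2)^2}{(n+1)(n-3)(n-8)}&\dfrac{6(n^2-1)}{n^2-9}\\
v&\dfrac{-2(4n-11)}{(n+1)(n-3)(n-8)}&\dfrac{-4}{n^2-9}\\
a_+,\ a_-&\dfrac{(n-1)(n-8)}{(n-2)(n-3)},\ \ \dfrac{n-1}{n-3}&\dfrac{(n^2-1)(n\mp2)}{n^3}\\
r_+,\ r_-&\dfrac{-6}{n-8},\ \ \dfrac3{n+1}&\dfrac{-3}{n-3},\ \ \dfrac3{n+3}\\
\omega&\dfrac4{n(n-2)}&\dfrac2{n^2}\\
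\dfrac{u\omega}3+v&\dfrac{-2}{n(n+1)(n-3)}&\dfrac{-4}{n^2(n^2-9)}
\end{array}
\]
For $n\geq100$, both entries in the last row are at least $-0.1/n^2$.

For $SU(n)$ we have $a_\pm r_\pm^2/4\leq2.4/n^2$. So the left side of \eqref{num} is at most $2.5/n^2<3/d$.

For $SO(n)$ we have $a_+r_+^2/4\leq10.7/n^2$ and $a_-r_-^2/4\leq2.3/n^2$. Since $\ip{\cT\Xi}\Xi=0$ and $\tau_-=-\tau_+/2$ is the only negative eigenvalue of $\cT$, we get $2|\Xi_{\tau_+}|^2\leq|\Xi_{\tau_-}|^2$. Thus $|\Xi_{\tau_+}|^2\leq\frac13$, and the left side of \eqref{num} is at most
\[
\big(\tfrac13\cdot10.7+\tfrac23\cdot2.3+0.1\big)/n^2=5.2/n^2<3/d,
\]
as required. \qed

\end{document}
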